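# Continuum instability of the BSSN system in the gauge wave testbeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** BSSN codes have failed the Apples with Apples gauge wave tests for two decades. We prove that the BSSN equations themselves are exponentially unstable on these solutions, before any discretization. On the gauge wave, the standard system has a smooth, growing, constraint violating mode for every amplitude $0<A<1$, and the instability persists nonlinearly. On the shifted gauge wave it has such a mode for every $0<A\le 1/2$. The growth rates are enclosed explicitly at all prescribed amplitudes. The cause is a resonance between two constraint fields. Two lower order terms, with no free parameter, remove the exponential growth for plane perturbations.

## 1. Introduction

The BSSN formulation [1] has been a workhorse of numerical relativity since the first black hole merger simulations. Yet it has trouble with flat spacetime in the wavy coordinates of the Apples with Apples testbeds [2]. When Babiuc *et al* [3] established benchmarks for these tests, no BSSN code performed adequately on the gauge wave or on its shifted version, and they left the explanation open. The failure has been seen with finite difference [4–6], spectral [7] and discontinuous Galerkin [8] methods. It can be postponed by adding constraint terms with tunable coefficients [9], while the damped CCZ4 system completes the tests at $A=0.1$ [5, 6].

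A continuum cause has long been suspected. Jansen, Brügmann and Tichy [4] suggested constraint violations that cannot leave the periodic grid. Tichy [7] pointed to the exponentially growing harmonic gauge metrics described in [3, 10]. In those families, however, the exponent is itself the small parameter, so their linearization grows only linearly in time. Constraint propagation has been analysed on flat space or with frozen coefficients [11, 12], which cannot detect a resonance with the background. To our knowledge, no unstable BSSN mode has been established for either test.

The results of this paper are as follows.

- **Gauge wave test:** Standard BSSN has a growing mode for every $0<A<1$. Its rate is $4\sqrt2\,\pi A/9+O(A^2)$, and exceeds $0.88$ at the prescribed amplitude $A=1/2$. In the nonlinear equations, perturbations of size $\delta$ reach a fixed size in a time of order $\log(1/\delta)$.
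- **Shifted gauge wave test:** There is a growing mode with rate at least $1.28A(1-A)$ for $0<A\le1/2$.
- **Treatment of $\tilde\Gamma^i$:** The variant that keeps the evolved $\tilde\Gamma^i$ in undifferentiated terms is unstable on both tests for every $0<A<1$.
- **Adjusted system:** After a lower order change, plane constraint perturbations grow at most polynomially on both tests, for every amplitude.

The linear instabilities do not depend on the gauge conditions. The mechanism involves a zero speed mode, whose danger was stressed in [13]. It is a resonant instability of the general kind studied in [14].

Section 2 describes the systems and the resonance. Sections 3 and 4 treat the two tests, and section 5 the adjustment. Derivations and estimates are collected in the appendices. No simulations are reported.

## 2. System descriptions

### 2.1. Test metrics

BSSN is invariant under the change of coordinate $u=x-t$, which adds 1 to the shift. After a translation of $u$, both test metrics take the stationary form

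$$ds^2=-\alpha^2dt^2+a^2(du+\beta\,dt)^2+dy^2+dz^2,\qquad \beta=\alpha/a,$$

with $a^2=F=1-A\cos\theta$ and $\theta=2\pi u$. The gauge wave has $\alpha=a$ and the shifted gauge wave has $\alpha=1/a$. The diagonal tests follow by a rotation and a rescaling. We write

$$'=\partial_u,\qquad p=a'/a,\qquad r=\alpha'/\alpha,\qquad T=\beta^{-1}\partial_t,\qquad D=T-\partial_u .$$

The coordinate $\bar u=\int_0^u du/\beta$ has period 1 in both tests.

### 2.2. BSSN variants

We use the BSSN equations of [3], with $\det\tilde\gamma_{ij}=1$ and $\tilde A^i{}_i=0$. The remaining constraints are $\mathcal H$, $\mathcal M_i$ and $G^i=\tilde\Gamma^i-\tilde\gamma^{jk}\tilde\Gamma^i_{jk}$.

An undifferentiated $\tilde\Gamma^i$ occurs in the Ricci tensor and in the shift terms. We evaluate it as $\tilde\gamma^{jk}\tilde\Gamma^i_{jk}+sG^i$. The choice $s=0$ is the *standard* system [15], and $s=1$ is the *unsubstituted* system. Derivatives of the lapse use the metric connection.

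### 2.3. Constraint propagation

Consider linear plane symmetric perturbations and put

$$h=\alpha^2\mathcal H,\quad m=\alpha^2\mathcal M_u/a,\quad g=\alpha^2a^{-2/3}G^u,\quad w=g'+\nu g,\quad z=h+w .$$

From here on $y$ and $z$ denote fields, except in indices. Appendix A shows that

$$Dh=-2m'-\tfrac43rz,\qquad Dm=\tfrac16z'+\tfrac12w'-\tfrac23rz,\qquad Dg=2m-\mu g, \tag{1}$$

where $\mu=2r-\frac23p+\frac s3(r-p)$ and $\nu=-2r+\frac23p+sp$. Define

$$\sigma=\mu+\nu=\tfrac s3(r+2p),\qquad \omega=p-r-\nu=r+\tfrac13p-sp,$$

$$y=2m+w,\qquad v=y+\tfrac13z,\qquad f=w-\tfrac12v+\tfrac13z,$$

$$S=\tfrac43rz+\omega y+\sigma w+\beta^{-1}(\beta\sigma)'g .$$

The last equation in (1) reads $Tg=y-\sigma g$. Differentiating it gives $Tw=y'-S+\frac43rz$. Hence

$$(T-2\partial_u)v=-\tfrac43S,\quad (T-\partial_u)z=-S,\quad Tf=\tfrac43rz-\tfrac23S,\quad Tg=y-\sigma g. \tag{2}$$

This is a diagonal hyperbolic system for $U=(v,z,f,g)$. The field $v$ travels against the wave, $z$ along the normals and $f$ with the wave. The $L^2$ norm $\|U\|$ is equivalent to that of $(\mathcal H,\mathcal M_u,G^u,\partial_uG^u)$.

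Conversely, (2) implies $(T+\sigma)(w-g'-\nu g)=0$. A mode $e^{\lambda t}U(u)$ of (2) therefore solves (1) if $\lambda$ is not real, or if $\sigma=0$ and $\lambda\ne0$.

On a torus, one must also check that given constraint values come from actual perturbations. The field $G^u$ is free, since $\tilde\Gamma^u$ is an independent variable. The perturbation $\delta\gamma_{yy}=\delta\gamma_{zz}=2n$, $\delta K^y{}_y=\delta K^z{}_z=\kappa$ gives

$$h\pm2m=-\frac{4\alpha^2}{a}(\partial_u\mp r)\Big(\frac{n'}a\pm\kappa\Big).$$

These equations have periodic solutions exactly when

$$I_\pm=\int_0^1a\,\alpha^{-2\mp1}(h\pm2m)\,du=0. \tag{3}$$

The condition $\int n'\,du=0$ is met by adding a multiple of $\alpha$ to $n'/a+\kappa$. Both integrals are conserved, because (1) gives

$$T(h-2m)=(h-4m-w-\tfrac13z)',\qquad T(h+2m)=\tfrac43\alpha^2(z/\alpha^2)' .$$

They therefore vanish for any mode with $\lambda\neq0$.

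By uniqueness for (2), *every growing mode of (1) is the constraint violation of a linearized BSSN solution*. This holds for any gauge conditions that admit the test metric, respect plane symmetry and leave the linearized Cauchy problem solvable.

### 2.4. The resonance

Let $e_j=e^{2\pi ij\bar u}$. At $A=0$, the modes $v=e_1$ and $z=e_2$ share the eigenvalue $4\pi i$. Their wave numbers differ by that of the background, which therefore couples them.

**Result 1.** *For small $A$ there is a smooth mode with*

$$\lambda=4\pi i+\frac{\sqrt N}{9}\pi A+O(A^2),$$

*where $N$ is given in the table.*

| Test | $s$ | $c_1$ | $c_2$ | $N=27c_1c_2$ |
|---|---|---|---|---|
| gauge wave | 0 | 4/3 | 8/9 | 32 |
| gauge wave | 1 | 4/3 | 19/18 | 38 |
| shifted gauge wave | 0 | 2/3 | 10/9 | 20 |
| shifted gauge wave | 1 | 4/3 | 5/6 | 30 |

*Proof.* In the coordinate $\bar u$, the generator of (2) is a bounded perturbation, analytic in $A$, of its value at $A=0$. There $4\pi i$ is an isolated, semisimple, double eigenvalue. Its eigenvectors are $(1,0,0,\frac1{4\pi i})e_1$ and $(0,1,0,-\frac1{12\pi i})e_2$. The spectral projection reads off the $e_1$ coefficient of $v$ and the $e_2$ coefficient of $z$.

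Since $p=\pm r$, the quantities

$$c_1=\frac{\omega+\sigma}{r},\qquad c_2=\frac43-\frac{2\omega+\sigma}{6r}$$

are constants. To first order, $r=r_1e_1+\bar r_1e_{-1}$ with $|r_1|=\pi A/2$. On the first eigenvector, $S$ has $e_2$ coefficient $c_1r_1$. On the second, it has $e_1$ coefficient $c_2\bar r_1$. The diagonal entries vanish. The two first order shifts are thus $\pm(\frac43c_1c_2)^{1/2}|r_1|$. They are distinct, so the remainder is $O(A^2)$. Smoothness follows from the mode equations. ∎

For $s=0$ we have $S=r(c_1v+c_2z)$ exactly, so $(v,z)$ obeys a closed system. Take $v\propto\alpha^{2c_1/3}Y_1$ and $z\propto\alpha^{c_2}Y_2$, with suitable constant factors. The mode equations become

$$\lambda Y_1=2\partial_{\bar u}Y_1+q_+Y_2,\qquad \lambda Y_2=\partial_{\bar u}Y_2+q_-Y_1,\qquad q_\pm=\frac{2\sqrt N}9\,\beta r\,\alpha^{\pm(c_2-2c_1/3)}. \tag{4}$$

The common sign of $q_\pm$ is immaterial. A periodic solution with $\lambda\ne0$ gives a mode of (1) through $g=\beta y/\lambda$.

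## 3. Gauge wave test

### 3.1. Results for the standard system

**Result 2.** *Let $s=0$. For every $0<A<1$, the gauge wave has a smooth constraint violating mode with $\operatorname{Re}\lambda>0$. For $A\le1/2$ there is such a mode with*

$$|\lambda-4\pi i-\lambda_1|\le\frac A3\lambda_1,\qquad \lambda_1=\frac{8\sqrt2\,\pi}{9}\,\frac{A}{1+\sqrt{1-A^2}}. \tag{5}$$

In particular, the rate lies in $[0.191,0.205]$ for $A=0.1$ and in $[0.88,1.24]$ for $A=0.5$.

*Proof.* The enclosure (5) is proved in Appendix C. For general $A$ we reduce (4) to Hill's equation.

Here $\bar u=u$ and $q_\pm=\sqrt2\,\psi'/\psi$, with $\psi=F^{4/9}$. The functions $P_\pm=e^{-3\lambda u/4}(Y_2\mp\sqrt2\,Y_1)$ satisfy

$$P_\pm'=\pm\frac{\psi'}\psi P_\pm+\frac\lambda4P_\mp .$$

With $\lambda=-4i\xi\neq0$, the periodic problem (4) is therefore equivalent to

$$-P_+''+\frac{\psi''}{\psi}P_+=\xi^2P_+,\qquad P_+(u+1)=e^{3i\xi}P_+(u). \tag{6}$$

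We need a solution with $\operatorname{Im}\xi>0$.

Since $\psi$ is positive and periodic, the spectrum of this Hill operator starts at 0. In the variable $\xi\ge0$, denote its bands by $[\xi_{j-1}^+,\xi_j^-]$, with $j\ge1$ and $\xi_0^+=0$. The Floquet multipliers are $e^{\pm ik(\xi)}$, where $k$ is the Marchenko–Ostrovskii quasimomentum. We use the following properties [16].

1. The function $k$ maps the upper half plane analytically into itself and is continuous up to the real axis.
2. The difference $k(\xi)-\xi$ is bounded, and $k(-\bar\xi)=-\overline{k(\xi)}$.
3. For $\xi\ge0$, $k$ is real exactly on the bands. It maps band $j$ onto $[(j-1)\pi,j\pi]$, with $dk/d\xi\ge1$ in the interior.

By the first two properties, $\xi\mapsto(k(\xi)+2\pi)/3$ maps a large closed upper half disc continuously into itself. Brouwer's theorem gives a point with

$$3\xi-k(\xi)=2\pi ,$$

and (6) has a nonzero solution there. It remains to show that this point is not real. By symmetry, it suffices to show that $3\xi-k\ne\pm2\pi$ on the bands.

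Appendix B proves, for all $0<A<1$, that

$$\xi_1^+>\pi,\qquad 2\xi_1^++\xi_2^->4\pi,\qquad \xi_2^+\ge2\pi,\qquad \xi_j^+\ge\frac\pi9\sqrt{49j^2-64}\quad(j\ge3). \tag{7}$$

- On band 1 we have $0\le\xi\le k\le\pi$, so $-\pi\le3\xi-k\le2\pi$. Equality on the right requires $\xi=k=\pi$. Then $k=\xi$ on the whole band, hence everywhere, contradicting $\xi_1^+>\pi$.
- On band 2, $\xi-k$ is nonincreasing, so $3\xi-k\ge2\xi_1^++\xi_2^--2\pi>2\pi$.
- On band 3, $3\xi-k\ge6\pi-3\pi>2\pi$.
- On band $j+1$ with $j\ge3$, $3\xi-k\ge3\xi_j^+-(j+1)\pi>2\pi$, because $49j^2-64>9(j+3)^2$.

Thus $\operatorname{Re}\lambda=4\operatorname{Im}\xi>0$. ∎

### 3.2. Results for the nonlinear equations

We now use the gauge of the test, namely harmonic slicing with zero shift in the coordinates $(t,x)$.

**Result 3.** *Let $s=0$ and $0<A<1$. The real parts of the eigenvalues of (4) attain a maximum $\Lambda>0$. There are a constant $\epsilon_0>0$ and smooth BSSN data, within $O(\delta)$ of the gauge wave data in every Sobolev norm, with the following property. For all small $\delta$, the solution exists up to a time $t_\delta=\Lambda^{-1}\log(1/\delta)+O(1)$, and $\|\gamma_{yy}(t_\delta)-1\|_{L^2}\ge\epsilon_0$.*

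*Proof.* We follow Grenier's method of high order approximate solutions [17].

*The plane symmetric equations.* Write $\gamma_{ij}=\operatorname{diag}(e^{2L-4n},e^{2n},e^{2n})$ and $c=e^{2n}$. The lapse $\alpha=\sqrt{\det\gamma}=e^L$ is harmonic. With $G=G^x$, the equations of Appendix A become

$$n_{tt}=(c^2n_x)_x+\tfrac13z,\qquad L_{tt}=(c^2L_x)_x+4L_tn_t-6n_t^2,\qquad G_t=2\alpha^{-1/3}c^2\mathcal M_x, \tag{8}$$

where

$$z=\alpha^{4/3}G_x-2c^2(2n_{xx}+7n_x^2-2L_xn_x)+4L_tn_t-6n_t^2,$$

$$\alpha\mathcal M_x=2(n_{tx}-L_xn_t-L_tn_x+3n_tn_x).$$

Let $J=\alpha^{4/3}G-4c^2n_x$ and $V=(n,L,J,n_t,n_x,L_t,L_x)$. Both $J_t$ and $z-J_x$ are smooth functions of $V$. So (8) is a first order quasilinear system for $V$. It is smoothly symmetrizable, with characteristic fields

$$n,\quad L,\quad J,\quad L_t\pm cL_x,\quad n_t\pm\big(cn_x+J/(3c)\big).$$

*Linear growth.* Write the operator in (4) as $\mathcal L=\mathcal L_0+\mathcal Q$, where $\mathcal L_0=\operatorname{diag}(2\partial_u,\partial_u)$. The operator $\int_0^te^{-t'\mathcal L_0}\mathcal Qe^{t'\mathcal L_0}dt'$ has Fourier matrix entries bounded by $C_t|\hat q_{j-l}|/(1+|2j-l|)$. It is therefore Hilbert–Schmidt. By the Dyson series, $e^{t\mathcal L}-e^{t\mathcal L_0}$ is compact (compare [18]).

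Since $e^{\mathcal L_0}$ is unitary, the spectrum of $e^{\mathcal L}$ outside the unit circle consists of isolated eigenvalues $e^\lambda$. Hence $\Lambda$ is attained, and it is positive by Result 2. Moreover $\|e^{t\mathcal L}\|\le C_ke^{5\Lambda t/4}$ on $H^k=\operatorname{dom}\mathcal L^k$.

The linearization of (8), for the perturbation $W=(n,L,n_t,L_t,G)$, is

$$n_{tt}-n_{xx}=\tfrac13z,\qquad L_{tt}-L_{xx}=4(pn)_x-4pn_t,\qquad G_t=2a^{-1/3}\mathcal M_x. \tag{9}$$

Here $z$ is controlled by $e^{t\mathcal L}$, and free periodic waves grow at most linearly. Solving (9) from left to right gives, for a fixed $k_0$,

$$\|W(t)\|_{H^k}\le C_ke^{3\Lambda t/2}\|W(0)\|_{H^{k+k_0}}. \tag{10}$$

Take a mode with $\operatorname{Re}\lambda=\Lambda$. Its component $z_\lambda$ is nonzero by (4). Realize it as in section 2.3. Then $n$ is a free wave plus $e^{\lambda t}n_\lambda(u)$, where $(\lambda^2-2\lambda\partial_u)n_\lambda=z_\lambda/3$, so $n_\lambda\ne0$. The real or imaginary part gives a real solution $W_1$ with $\|W_1\|_{H^k}\le C_ke^{\Lambda t}$. Its first component obeys $\|n_1\|_{L^2}\ge c_0e^{\Lambda t}$ for all large $t$ in an arithmetic progression.

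*Nonlinear growth.* Add $\sum_{j=1}^{\ell}\delta^jW_j$ to the background and solve (8) order by order, with $W_j(0)=0$ for $j\ge2$. Induction with (10) and Duhamel's formula gives $\|W_j\|_{H^k}\le C_{jk}e^{j\Lambda t}$. While $\delta e^{\Lambda t}$ is small, the residual is $O((\delta e^{\Lambda t})^{\ell+1})$ in each $H^k$.

Let $\mathcal E$ be the symmetrized $H^2$ norm, in the variables $V$, of the difference from the exact solution with the same data. The standard energy estimate is

$$\dot{\mathcal E}\le C_0\mathcal E+C_\ell(\delta e^{\Lambda t})^{\ell+1}.$$

It holds with $C_0$ independent of $\ell$, as long as $\mathcal E\le1$ and the approximation is within distance 1 of the background in $H^3$. Fix $\ell$ with $(\ell+1)\Lambda>C_0$. By continuation, the solution exists and $\mathcal E\le C(\delta e^{\Lambda t})^{\ell+1}$ while $\delta e^{\Lambda t}\le\epsilon_1$, for a small fixed $\epsilon_1$.

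On the progression we then have $\|n\|_{L^2}\ge c_0\delta e^{\Lambda t}-C(\delta e^{\Lambda t})^2$. Decrease $\epsilon_1$ below $c_0/(2C)$, and let $t_\delta$ be the last time of the progression with $\delta e^{\Lambda t}\le\epsilon_1$. ∎

### 3.3. Results for the unsubstituted system

For $s=1$ there is a second mechanism. The field $f$ stays at a fixed phase of the wave and can be amplified there indefinitely.

**Result 4.** *Let $s=1$ and $\Sigma=\max_u(-\frac23\beta\sigma)$. On either test metric and for each $t>0$,*

$$\sup\frac{\|U(t)\|}{\|U(0)\|}\ge e^{\Sigma t},$$

*where the supremum is over smooth linearized BSSN data with $U(0)\neq0$. For the gauge wave, $\Sigma=2\pi A/(3\sqrt{1-A^2})$.*

*Proof.* For a smooth periodic $\phi$ and a large integer $j$, set

$$f=e^{-2\beta\sigma t/3}\phi(u)e^{2\pi iju},\qquad z=\frac{\sigma f}{2\pi ij},\qquad v=\tfrac23z,\qquad g=0 .$$

This solves (2) up to $O(1/j)$ in $L^2$ on bounded time intervals. At $t=0$ it is within $O(1/j)$ of the data

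$$g=\frac{\phi e^{2\pi iju}}{2\pi ij},\qquad w=g'+\nu g,\qquad h=2m=-w+C_j,$$

where the constant $C_j=O(1/j)$ is chosen to satisfy (3). Since (2) is well posed in $L^2$, the exact solution stays within $O(1/j)$ of the approximate one. Let $j\to\infty$, and then concentrate $\phi$ at a maximum of $-\beta\sigma$. For the gauge wave, $\beta\sigma=\pi A\sin\theta/F$, which gives the stated value. ∎

## 4. Shifted gauge wave test

For the shifted wave, $q_+\ne q_-$ and the reduction to a self-adjoint Hill operator is lost. The resonance can still be controlled up to the largest prescribed amplitude.

**Result 5.** *For $s=0$ and $0<A\le1/2$, the shifted gauge wave has a smooth constraint violating mode with $\operatorname{Re}\lambda\ge1.28A(1-A)$. For $s=1$ and $0<A<1$, Result 4 holds with $\Sigma\ge2\pi A/9$.*

*Proof.* For $s=1$ we have $\beta\sigma=\pi A\sin\theta/(3F^2)$. Evaluate this at $\theta=-\pi/2$.

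For $s=0$, up to a common sign,

$$q_\pm=\epsilon\sin\theta\,F^{-2\mp1/3},\qquad \epsilon=\frac{4\sqrt5\,\pi A}9,\qquad 2\pi\bar u=\theta-A\sin\theta .$$

We need three bounds. Brackets denote averages over $\theta$.

First, let $b_\pm=\int_0^1q_\pm\sin2\pi\bar u\,d\bar u$ and $\ell=1\pm\frac13$. The product $\sin\theta\sin2\pi\bar u$ is nonnegative, and $F^{-\ell}\ge1+\ell A\cos\theta$ by convexity. Bessel's integral, with $J_0\ge1-A^2/4$ and $J_2\le A^2/8$, gives

$$\frac{b_\pm}\epsilon=\big\langle F^{-\ell}\sin\theta\sin(\theta-A\sin\theta)\big\rangle\ge\frac{J_0(A)-J_2(A)}2-\ell J_2(A)\ge\frac12-\frac{17A^2}{48}>0.41 .$$

Second, $\langle F^{-3}\sin^2\theta\rangle=\frac12(1-A^2)^{-3/2}$ and $\langle F^{-4}\sin^2\theta\rangle=\frac12(1-A^2)^{-5/2}$. By Hölder's inequality,

$$\int_0^1q_\pm^2\,d\bar u=\epsilon^2\langle F^{-3\mp2/3}\sin^2\theta\rangle\le\tfrac12(4/3)^{13/6}\epsilon^2<0.933\,\epsilon^2 .$$

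Third, $|q_\pm|<2\epsilon$. Indeed, the largest value of $|q_\pm|/\epsilon$ occurs for $q_+$ at $A=1/2$ and $\cos\theta=(\sqrt{37}-3)/4$, and it is below $1.99$.

With these bounds, Appendix C gives an eigenvalue satisfying $|\lambda-4\pi i-b|\le Ab$, where $b=\sqrt{b_+b_-}\ge0.41\epsilon\ge1.28A$. ∎

## 5. An adjusted system

Both mechanisms disappear if $\omega=\sigma=0$. This can be arranged by adding multiples of $G^i$, a type of adjustment explored in [11, 19]. Let $\chi=\alpha e^{2\varphi}$, where $\gamma_{ij}=e^{4\varphi}\tilde\gamma_{ij}$. In the standard system, make the replacements

$$\tilde R_{ij}\to\tilde R_{ij}+G^k\tilde\gamma_{k(i}\partial_{j)}\log\chi,\qquad \partial_t\tilde\Gamma^i\to\partial_t\tilde\Gamma^i-G^i(\partial_t-\beta^j\partial_j)\log\chi . \tag{11}$$

For harmonic slicing, the second added term is $\frac13(4\alpha K-\partial_j\beta^j)G^i$. The principal part and the constraint satisfying solutions are unchanged.

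**Result 6.** *For the system (11), linearized on either test metric with $0<A<1$, smooth constraint perturbations depending on $(t,x)$ grow at most polynomially. In particular,*

$$\|U(t)\|\le C(1+t)^2\|U(0)\| .$$

*On the gauge wave, all smooth solutions of the corresponding full linearized system (9) also grow at most polynomially.*

*Proof.* The effect of (11) in Appendix A is to replace each derivative $\partial G^k$ by $\chi^{-1}\partial(\chi G^k)$. On the background, $\chi'/\chi=r+p/3$. So (1) holds with $\mu=-\nu=r-p$.

The derivation of (2) is valid for any $\mu$ and $\nu$. It now gives $\omega=\sigma=0$ and $S=\frac43rz$, that is,

$$D(\alpha^{-4/3}z)=0,\qquad (T-2\partial_u)v=-\tfrac{16}9rz,\qquad Tf=\tfrac49rz,\qquad Tg=v-\tfrac13z .$$

The speeds are constant in $\bar u$. Hence $z$ is bounded, $v$ and $f$ grow at most linearly, and $g$ grows at most quadratically. The claim about (9) follows by Duhamel's formula.

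The transverse constraints decouple. For $\hat G=\chi G^y$, Appendix A gives

$$D\hat G=2a^2\alpha\mathcal M_y,\qquad D(\alpha\mathcal M_y)=\tfrac12(a^{-2}\hat G')' .$$

Eliminating $\mathcal M_y$ yields $(T-2\partial_u)(\partial_t\hat G/\sqrt{\alpha a})=0$. So $\hat G$ and its derivatives grow at most linearly. The other transverse component is identical. ∎

## 6. Conclusions

The poor BSSN performance recorded in [3] has a counterpart in the differential equations. On the gauge wave, the unstable mode of the standard system gains a factor $10^{16}$ within 42 crossing times at $A=0.5$, and within 193 at $A=0.1$. The test asks for 1000. A convergent scheme reproduces this mode in the continuum limit. Thus neither higher order nor Kreiss–Oliger dissipation can give a resolution independent bound $Ce^{Kt}$ on perturbations with $K$ below the rates found here.

The results also provide a quantitative benchmark. A code initialized with a small multiple of the unstable mode should converge to a complex frequency obeying (5). The table in section 2.4 distinguishes the two BSSN variants.

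Some limits should be stated. We do not claim that this instability determines every reported crash time. Truncation error also excites the secular modes of [10], and undamped Z4 codes fail these tests too [5, 6]. For the same reason, Result 6 removes the obstruction found here but does not prove that an adjusted code passes. The behaviour of (11) under nonlinear or fully three dimensional perturbations remains open, as does the standard system on the shifted wave with $A>1/2$.

## Appendix A. Constraint propagation equations

In ADM variables, BSSN adds $\alpha P_{ij}$ to the ADM equation for $K_{ij}$, where

$$P_{ij}=B_{ij}-\tfrac13\gamma_{ij}\mathcal H,\qquad B_{ij}=\big[\tilde\gamma_{k(i}\partial_{j)}G^k+\tfrac s2G^k\partial_k\tilde\gamma_{ij}\big]^{TF}.$$

The $\mathcal H$ term comes from the equation for $K$, and $B_{ij}$ from the Ricci tensor. Subtracting the evolution of $-\partial_j\tilde\gamma^{ij}$ from that of $\tilde\Gamma^i$ gives

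$$(\partial_t-\beta^j\partial_j)G^i=2\alpha\tilde\gamma^{ij}\mathcal M_j+s\big(\tfrac23G^i\partial_j\beta^j-G^j\partial_j\beta^i\big).$$

The ADM propagation equations [20], with the contribution of $P_{ij}$ added, are

$$(\partial_t-\mathcal L_\beta)\mathcal H=-\frac2\alpha\nabla^i(\alpha^2\mathcal M_i)+2\alpha K\mathcal H+2\alpha(K\gamma^{ij}-K^{ij})P_{ij},$$

$$(\partial_t-\mathcal L_\beta)\mathcal M_i=-\frac1{2\alpha}\nabla_i(\alpha^2\mathcal H)+\alpha K\mathcal M_i+\nabla^j(\alpha P_{ij})-\nabla_i(\alpha P^j{}_j).$$

All three equations are homogeneous in the constraints. Their linearization therefore involves only the background lapse and shift.

On the test metrics, $\tilde\gamma_{ij}=\operatorname{diag}(a^{4/3},a^{-2/3},a^{-2/3})$, and the only nonzero component of $K^i{}_j$ is $K^u{}_u=r/a$. For plane symmetric perturbations, $B^i{}_j=\frac13B\operatorname{diag}(2,-1,-1)$ with $B=a^{-2/3}(\partial_uG^u+spG^u)$. Hence

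$$D\mathcal H=-2\alpha^{-2}(\alpha^2\mathcal M_u/a)'+\tfrac23r\mathcal H-\tfrac43rB,$$

$$D\mathcal M_u=(2r-p)\mathcal M_u+\tfrac16a(\mathcal H'-2r\mathcal H)+\tfrac23a(B'+rB),$$

$$DG^u=2a^{-1/3}\mathcal M_u-\tfrac s3(r-p)G^u .$$

Since $w=\alpha^2B$, rescaling gives (1).

## Appendix B. Band edge estimates

Here primes denote $d/d\theta$. Put $E_j^\pm=(\xi_j^\pm/2\pi)^2$, $c=\cos\theta$, $\bar A=A/(1+A)<1/2$ and $V_b=(F^b)''/F^b$. The potential in (6) is $V_{4/9}$.

Because the potential is even, the band edges are eigenvalues on $[0,\pi]$ [21]. The pair $E_1^\pm$ consists of the lowest eigenvalues of the two mixed problems. The pair $E_2^\pm$ consists of the lowest Dirichlet eigenvalue and the first nonzero Neumann eigenvalue.

We use Barta's bound: for a positive trial function $\phi$ obeying the boundary conditions, the lowest eigenvalue is at least the infimum of $E_\phi=V_b-\phi''/\phi$. This follows by pairing with the ground state. For $\phi=\phi_0F^\ell$,

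$$E_\phi=-\frac{\phi_0''}{\phi_0}+\frac AF\Big[-2\ell\frac{\phi_0'}{\phi_0}\sin\theta+(b-\ell)c-(b-\ell)(1-b-\ell)\frac{A\sin^2\theta}F\Big].$$

We also use $A\sin^2\theta/F\le2\bar A(1+c)$, which follows from $(1-c)/F\le2/(1+A)$.

*Mixed problem.* Take $b=4/9$, $\phi_0=\cos(\theta/2)$ and $\ell=b-d$, with $d=2(1-A)/9$. Then

$$E_\phi-\tfrac14\ge\frac AF\big[(b-d)(1-c)+dc-2\bar Ad(\tfrac19+d)(1+c)\big].$$

The right side is a ratio of affine functions of $c$, so its minimum is at $c=\pm1$. The two values are $\frac2{81}(9-3A+8A^2)\bar A$ and $\frac29(1+3A)\bar A$. Both exceed $\bar A/5$, so $\xi_1^+\ge\pi\sqrt{1+4\bar A/5}$.

*Dirichlet problem.* Take $b=4/9$, $\phi_0=\sin\theta$ and $\ell=-1/18$. Then

$$E_\phi\ge1+\frac{11}{18}\bar A\,\frac{c-A}{1-Ac}\ge1-\frac{11}{18}\bar A .$$

*Neumann problem.* The map $P\mapsto P'-(\psi'/\psi)P$ sends Neumann eigenfunctions with nonzero eigenvalue to Dirichlet eigenfunctions of $V_{-4/9}$. The choice $b=-4/9$, $\phi_0=\sin\theta$, $\ell=b/3$ gives $E_\phi\ge1$.

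It follows that $\xi_2^+\ge2\pi$ and

$$2\xi_1^++\xi_2^-\ge2\pi\Big(\sqrt{1+\tfrac45\bar A}+\sqrt{1-\tfrac{11}{18}\bar A}\Big).$$

The bracket is concave in $\bar A$. It equals 2 at $\bar A=0$ and $\sqrt{7/5}+5/6>2$ at $\bar A=1/2$. This proves the first three inequalities of (7).

*Higher edges.* Direct calculation gives

$$81V_{4/9}=-16-\frac4F+\frac{20(1-A^2)}{F^2}.$$

With $\rho=\sin^2(\theta/2)$, and since $F\le1+A$,

$$81V_{4/9}+16+\frac2\rho=\frac{2(1-A)}{\rho F^2}\big[F(1-2\rho)+10\rho(1+A)\big]\ge0 .$$

For $\phi$ vanishing at $0$ and $2\pi$, the positive supersolution $\sin^{1/2}(\theta/2)$ yields the Hardy inequality $\int\phi^2/\rho\le16\int\phi'^2$. The Dirichlet quadratic form on $[0,2\pi]$ is thus at least $\frac{49}{81}\int\phi'^2-\frac{16}{81}\int\phi^2$. By min–max, its $j$th eigenvalue is at least $(49j^2-64)/324$. That eigenvalue lies in $[E_j^-,E_j^+]$ [21], which completes (7).

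## Appendix C. Eigenvalue enclosure

Suppose that $q_\pm$ in (4) are real and odd, and that

$$b_\pm=\int_0^1q_\pm\sin2\pi\bar u\,d\bar u\ge b_0>0,\qquad \|q_\pm\|_{L^2}^2-b_\pm^2\le Q^2,\qquad |q_\pm|\le M .$$

Set $b=\sqrt{b_+b_-}$, $d=5.73$ and

$$\vartheta=\frac M{\sqrt2\,d},\qquad x=\frac{2Q^2}{3d(1-\vartheta^2)b_0},$$

$$\zeta=\frac{9x^2}{16}+\Big(1+\frac{x\vartheta}{\sqrt2}\Big)^2-1,\qquad \eta=\frac{3x}4+1-\sqrt{1-\zeta}.$$

**Lemma.** *If $\vartheta<1$, $\zeta<1$ and $\eta b\le0.55$, then (4) has an eigenvalue with $|\lambda-4\pi i-b|\le\eta b$.*

*Proof.* Put $\lambda=4\pi i+\delta$ with $|\delta-b|\le\eta b$, so that $|\operatorname{Im}\delta|\le0.55$. Let $R_1$ be the inverse of $\lambda-2\partial_{\bar u}$ on $e_1^\perp$, and $R_2$ the inverse of $\lambda-\partial_{\bar u}$ on $e_2^\perp$, both extended by zero. On $e_j$ they are bounded by $1/(2d|j-1|)$ and $1/(d|j-2|)$ respectively.

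The Fourier coefficients of $q=q_\pm$ satisfy $\hat q_0=0$, $|\hat q_l|=|\hat q_{-l}|$ and $|\hat q_1|=b_\pm$. Pair $l$ with $-l$ and use $\frac1{l-1}+\frac1{l+1}\le\frac43$ for $l\ge2$. This gives

$$\big\||R_2|^{1/2}qe_1\big\|^2\le\frac{2Q^2}{3d},\qquad \big\||R_1|^{1/2}qe_2\big\|^2\le\frac{Q^2}{3d},\qquad \big\||R_1|^{1/2}q|R_2|^{1/2}\big\|\le\vartheta .$$

We can therefore eliminate the nonresonant components by a Neumann series. What remains is the condition that $\delta$ be an eigenvalue of

$$\begin{pmatrix}E_{11}&ib_++E_{12}\\-ib_-+E_{21}&E_{22}\end{pmatrix}.$$

The entries are continuous in $\delta$. Their series begin with $E_{11}=\langle e_1,q_+R_2q_-e_1\rangle+\cdots$ and $E_{12}=\langle e_1,q_+R_2q_-R_1q_+e_2\rangle+\cdots$, and similarly for the other two. Each further term gains a factor $\vartheta^2$. Thus

$$|E_{11}|\le xb_0,\qquad |E_{22}|\le\tfrac12xb_0,\qquad |E_{12}|,|E_{21}|\le x\vartheta b_0/\sqrt2 .$$

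One eigenvalue of the matrix is $\frac12(E_{11}+E_{22})+b\sqrt{1+Z}$, with $|Z|\le\zeta$. It lies within $\eta b$ of $b$ and depends continuously on $\delta$. Brouwer's theorem gives the required $\delta$. ∎

The quantity $\eta$ increases with $x$ and $\vartheta$. For fixed $\vartheta$ it is convex in $x$ and vanishes at $x=0$. Bounds at $A=1/2$ therefore scale linearly to smaller $A$.

*Gauge wave.* With $\tau=A/(1+\sqrt{1-A^2})$, we have $q_\pm=2\lambda_1\sum_{j\ge1}\tau^{j-1}\sin j\theta$. Thus

$$b=b_0=\lambda_1,\qquad Q^2=\frac{\lambda_1^2}{\sqrt{1-A^2}},\qquad M=\frac{8\sqrt2\,\pi A}{9\sqrt{1-A^2}}.$$

For $A\le1/2$ this gives $\vartheta\le0.29$, $x\le0.32A$ and $b\le1.06$. At $(x,\vartheta)=(0.16,0.29)$ we have $\eta<1/6$. Hence $\eta\le A/3$, which proves (5).

*Shifted gauge wave.* By section 4 we may take $b_0=0.41\epsilon$, $Q^2=0.77\epsilon^2$ and $M=2\epsilon$. Then $\vartheta\le0.39$ and $x\le0.82A$. Bessel's inequality $2b_\pm^2\le\|q_\pm\|^2$ gives $b\le1.07$. At $(x,\vartheta)=(0.41,0.39)$ we have $\eta<1/2$. Hence $\eta\le A$ and $\eta b\le0.55$, as needed for Result 5.
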